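\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{eg}[thm]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\codim}{\operatorname{codim}}
\renewcommand{\phi}{\varphi}
\renewcommand{\bar}[1]{\overline{#1}}

\title{Matsushita's conjecture for complete integrable systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
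We determine the variation of an algebraic integrable system whose total space need not be compact. If the system is complete, as compact Lagrangian fibrations and Hitchin systems are, then each non-isotrivial simple factor either has maximal variation, or is conical and has exactly one modulus fewer. Without completeness every value of the variation occurs, but the dichotomy can only fail when the Donagi--Markman cubic is a sum of cubes of independent linear forms. Outside this case we also prove a Torelli theorem: a system with simple fibers is determined, up to scale and base-change, by the image of its period map.
\end{abstract}
\maketitle

Let $X$ be a quasi-projective symplectic variety of dimension $2n$, that is, a normal variety with a closed nondegenerate algebraic two-form $\sigma$ on its regular locus which extends to a resolution. An \emph{integrable system} is a projective surjection $f:X\to B$ onto a normal quasi-projective variety whose general fiber is smooth, connected, and Lagrangian. We fix a relatively ample line bundle $L$ and a smooth dense Zariski open subset $B^\circ\subset B$ over which $f$ is smooth. The fibers over $B^\circ$ are polarized abelian varieties, and the \emph{variation} $\Var(f)$ is the dimension of the image of their period map $\phi$. Let $V=R^1f_*\Q|_{B^\circ}$, with flat bundle $(\cV,\nabla)$ and Hodge bundle $F\subset\cV$. Contraction with $\sigma$ gives an isomorphism
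\[\alpha:T_{B^\circ}\xrightarrow{\ \cong\ }F\]
which is closed as a $\cV$-valued one-form. The Hodge metric pulls back along $\alpha$ to the special K\"ahler metric of $B^\circ$ \cite{Freed}.

We say $f$ is \emph{complete} if, for some choice of $B^\circ$, every path $[0,1)\to B^\circ$ of finite length is relatively compact in $B$. The discriminant may be at finite distance; by \cite{Lu} the metric on $B^\circ$ itself is never complete unless $f$ is isotrivial. Completeness holds if $X$ is compact, if $X$ has a compatible complete hyperk\"ahler metric, or if $f$ belongs to a family with a contracting $\Gm$-action (see Proposition \ref{criteria}). The last is the situation of Hitchin systems and of Seiberg--Witten geometries, with or without masses.

After a finite \'etale base-change, the Albanese fibration of $f$ is isogenous to a product $A_0\times A_1\times\cdots\times A_s$, where $A_0$ is constant and the other $A_i$ are non-isotrivial with simple geometric generic fiber. Let $n_i$ be the relative dimension of $A_i$, and write $V=\bigoplus V_i$, $F=\bigoplus F_i$, and $\alpha=\sum\alpha_i$ accordingly. We say $A_i$ is \emph{conical} if $\alpha_i$ has a local primitive which is a section of $F_i$. This means that the action variables of $A_i$ sweep out a cone, or that $A_i$ has a holomorphic Seiberg--Witten differential.

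Our main result is the following form of Matsushita's conjecture without compactness:

\begin{thm}\label{main}
Let $f:X\to B$ be a complete integrable system. Then $\Var(f)=\sum_{i\geq1}\Var(A_i)$, and for each $i\geq 1$
\[\Var(A_i)=\begin{cases}n_i-1&\text{if $A_i$ is conical,}\\ n_i&\text{otherwise.}\end{cases}\]
In particular, if the very general fiber is simple, then $f$ is isotrivial, of maximal variation, or conical of variation $n-1$. If $X$ is compact, no $A_i$ with $i\geq1$ is conical.
\end{thm}

Completeness cannot be dropped: Example \ref{example} gives systems with simple very general fiber and any variation from $1$ to $n$. Such counterexamples are however very special. The derivative of the period map is a cubic form $C$ on $T_{B^\circ}$, the Donagi--Markman cubic \cite{DM}. We say $f$ is \emph{diagonal} if at a general point $C$ is a sum of cubes of linearly independent linear forms. Equivalently, the general tangent space to the period image is spanned by quadrics of rank one.

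\begin{thm}\label{torelli}
Let $f:X\to B$ be an integrable system, not necessarily complete, whose very general fiber is simple. Assume $f$ is neither isotrivial nor diagonal.
\begin{enumerate}
\item Either $\Var(f)=n$, or $f$ is conical and $\Var(f)=n-1$.
\item Let $f^\sharp:X^\sharp\to B^\sharp$ be an integrable system whose period image has the same closure as that of $f$. Then over some variety \'etale over both $B^\circ$ and $B^{\sharp\circ}$ there is an isomorphism of the two polarized variations under which $\alpha^\sharp=c\alpha$ for a constant $c$.
\end{enumerate}
\end{thm}

Note that $\alpha$ and the integral variation recover the Albanese fibration with its symplectic form, as a quotient of $T^*B^\circ$.

Matsushita conjectured that a Lagrangian fibration of a compact irreducible hyperk\"ahler manifold has variation $0$ or $n$. This was proven by van Geemen--Voisin \cite{vGV} under a genericity hypothesis, and by Bakker \cite{Bakker} for all primitive symplectic varieties. In that setting $V$ is an irreducible variation \cite[Lemma 5.5]{Voisin}, \cite{Bakker}, so Theorem \ref{main} contains the projective case. Both proofs rest on the weight two Hodge structure generated by $[\sigma]$. This is unavailable in general; on a Hitchin system $\sigma$ is exact. Varvak \cite{Varvak} used Bakker's theorem and the geometry of the singular fibers to find the generic Mumford--Tate group in the compact case. We need the corresponding fact for arbitrary systems and prove it differently in Lemma \ref{monodromy}. Period maps of scale-invariant systems have been studied in connection with the classification of superconformal field theories; see Cecotti \cite{Cecotti} and \cite{AMTW}.

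We will instead regard the period map as the Gauss map of the Lagrangian traced out by the action variables. It is classical that the fibers of a Gauss map are linear, and that the second fundamental form blows up at their focal points (see \cite{GH}). The Ax--Schanuel theorem will show that focal points exist, and completeness that they lie over points of $B$. The Hamiltonian vector fields along the corresponding singular fibers then force each focal point to be the vertex of a cone.

We begin with the local theory, for which see \cite{DM,Freed}. By a \emph{Lagrangian triple} $(B,V,\alpha)$ we mean a smooth irreducible variety $B$ of dimension $n$, a polarized weight one rational variation $V$ admitting an integral structure, and a closed algebraic isomorphism $\alpha:T=T_B\to F$. We use $\alpha$ to identify $T$ with $F$. A local primitive $a$ of $\alpha$ is a Lagrangian immersion into $V_\C$ with tangent spaces $F$. In suitable linear Darboux coordinates we have $a=(q,\partial\Phi/\partial q)$ for a holomorphic function $\Phi(q)$. Write $\partial$ for the flat connection on $T$ given by the coordinates $q$, and $\Phi_j$ for the tensor of $j$th derivatives of $\Phi$. Then $F$ is the graph of $\Phi_2$, and
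\[C(x,y,z):=\langle\nabla_x\alpha(y),\alpha(z)\rangle=\Phi_3(x,y,z).\]
Differentiating $\alpha(y)=(y,\Phi_2y)$ shows that
\begin{equation}\label{compare}
\nabla_x\alpha(y)=\alpha(\partial_xy)\quad\text{whenever } C(x,y,-)=0.
\end{equation}
If $V_\C=\bigoplus N_j$ is a sum of complex subvariations which are orthogonal for $\langle\,,\rangle$, each component of $a$ has constant rank $\frac12\dim N_j$. Thus $a$ locally identifies $B$ with a product of Lagrangians in the $N_j$, and $C$ is the sum of their cubics.

The kernel $K=\{x\mid C(x,-,-)=0\}$ is the kernel of $d\phi$. As a subspace of $F$, it is the common kernel of the Higgs field. We shrink $B$ so that $K$ is a subbundle. Following Harrison \cite{Harrison}, the \emph{center} of $C$ is
\[R=\{e\in\End(T/K)\mid C(ex,y,z)=C(x,ey,z)\}.\]
It is a commutative algebra, since $C(ee'x,y,z)=C(x,ey,e'z)=C(e'ex,y,z)$. Suppose $P,Q\subset T$ are subbundles with $C(P,Q,-)=0$. Differentiating, we find
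\begin{equation}\label{codazzi}
C(\partial_xp,y,z)=-\Phi_4(x,p,y,z)\quad\text{for sections $p$ of $P$ and $y,z$ of $Q$.}
\end{equation}
Take $P=K$ and $Q=T$. For $u\in K$, the symmetry of $\Phi_4$ shows that $x\mapsto\partial_xu \bmod K$ vanishes on $K$ and defines an element $\mu_u\in R$. In particular $K$ is constant along the fibers of $\phi$, and $a$ maps them locally isomorphically to affine spaces. Thus $\Phi_2(q+u(q))=\Phi_2(q)$ for any small section $u$ of $K$, and differentiating gives
\begin{equation}\label{focal}
C_{q+u}\big((1+\mu_u)x,y,z\big)=C_q(x,y,z).
\end{equation}

Our global input is the Ax--Schanuel theorem for periods (see also \cite{BCFN}). Let $V$ be a polarized integral variation of Hodge structures on a smooth variety $W$, and let $G$ be the identity component of its algebraic monodromy group. Flat transport to a base point $w_0$ defines a leaf $\Sigma$ in the bundle of isomorphisms $\cV_w\to\cV_{w_0}$. Its Zariski closure $\Omega$ is a torsor over $W$ under the full algebraic monodromy group.

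\begin{thm}[{\cite[Theorem 1.1]{BT}}]\label{AS}
Let $Y\subset\Omega$ be an irreducible algebraic subvariety and $U$ a component of $Y\cap\Sigma$ with $\codim_YU<\dim G$. Then the Zariski closure of the image of $U$ in $W$ has algebraic monodromy group of smaller dimension than $G$.
\end{thm}

We use it in the following form, which is in the spirit of its applications to Betti maps \cite{ACZ,Gao}. Recall that at a Hodge-generic point the Mumford--Tate group contains $G$ as a normal subgroup \cite{Andre}.

\begin{lemma}\label{flat}
Assume $G$ is almost simple over $\Q$, and let $u$ be an algebraic section of $\cV$. Let $U\subset W$ be the germ of a complex submanifold at a Hodge-generic point $w_0$, along which $u$ is flat and the period map is nonconstant. Then $\codim_W U\geq\dim G(\C)u(w_0)$.
\end{lemma}
\begin{proof}
The isomorphisms in $\Omega$ which send $u(w)$ to $u(w_0)$ form an algebraic set of dimension at most $\dim W+\dim G-\dim G(\C)u(w_0)$, and it contains the lift of $U$ to $\Sigma$. If the inequality fails, then by Theorem \ref{AS} the connected monodromy group of the Zariski closure of $U$ is a proper subgroup of $G$. It is normalized by the generic Mumford--Tate group, hence by $G$, so it is trivial. But then the period map is constant on $U$.
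\end{proof}

\begin{lemma}\label{monodromy}
Let $(B,V,\alpha)$ be a Lagrangian triple whose algebraic monodromy group $G$ is connected. Then each nontrivial irreducible local subsystem $V_i\subset V$ has multiplicity one and is a subvariation, and $G$ surjects onto $\Sp(V_i)$.
\end{lemma}
\begin{proof}
As in \cite{Bakker} we pass to complex variations. By \cite[1.13]{Deligne} we have $V_\C=\bigoplus N\otimes E_N$, where the $N$ are pairwise non-isomorphic irreducible local systems carrying complex variations and the $E_N$ are constant Hodge structures. Either $N$ has a single Hodge type and is unitary, or it has two and $E_N$ has only one. Let $V'$ be the sum of the terms of the second kind. It is orthogonal to the others, and every flat endomorphism $e$ of $V'$ preserves $F$.

Extend $e$ by zero and let $e^*$ be its adjoint. Then $C(x,ey,z)=C(x,y,e^*z)$. Since $C$ is symmetric, we may move $e$ through all three slots to get
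\[C(ex,y,z)=C(x,e^*y,z)=C(x,y,ez)=C(e^*x,y,z).\]
The Higgs field therefore vanishes on the image of $e-e^*$, so $e=e^*$. It follows that $\End(V')$ is commutative and its projectors are self-adjoint. Thus the constituents $N$ of $V'$ have multiplicity one, and are symplectic and mutually orthogonal.

Fix such an $N$, and let $\mathfrak g\subset\mathfrak{sp}(N)$ be the image of the Lie algebra of $G_\C$. By the theorem of the fixed part the Higgs field $\theta$ annihilates every $G$-invariant tensor, so on $N$ it takes values in $\mathfrak g$. If $\pi:N\to F\cap N\subset T$ is the Hodge projection, then $(x,y)\mapsto\theta_{\pi x}(y)$ is at a general point a nonzero element of the prolongation $(N^\vee\otimes\mathfrak g)\cap(S^2N^\vee\otimes N)$. By Cartan's classification \cite{KN}, an irreducible complex linear Lie algebra with nonzero prolongation is special linear, is symplectic, or contains the scalars. Hence $\mathfrak g=\mathfrak{sp}(N)$.

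Now $V_i$ has infinite discrete monodromy, so one of its complex constituents lies in $V'$. The constituents $N_1,\dots,N_l$ of $V_i$ are Galois conjugate, so each has multiplicity one and full symplectic monodromy, and lies in $V'$. In particular $V_i$ is an isotypic component, hence a subvariation. The image of $G$ in $\Sp(V_i)$ is almost simple over $\Q$, since a nontrivial connected normal $\Q$-subgroup surjects onto every $\Sp(N_j)$ and so has finite centralizer.

It remains to show $l=1$. Put $\dim N_1=2h$, let $W\to B$ be a component of the smooth variety $\{u\in F\cap N_1\mid C(u,u,u)=1\}$, and let $u$ be the tautological section. The level sets of the $N_1$-component of $a$ have codimension $h$ in $B$. By the local product structure, both $F\cap N_1$ and its cubic are constant along them. They therefore lift to submanifolds of codimension $2h-1$ covering $W$, along which $u$ is flat. If $l>1$, the period map of $V_i$ is nonconstant on a general one. As the orbit of $u$ has dimension $2h$, this contradicts Lemma \ref{flat}.
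\end{proof}

Thus the $V_i$ of the lemma are those attached to the factors $A_1,\dots,A_s$.

\begin{lemma}\label{center}
Let $(B,V,\alpha)$ be a Lagrangian triple with $G=\Sp(V)$.
\begin{enumerate}
\item If $F$ has a nonzero flat section along a germ of submanifold at a Hodge-generic point, then $\phi$ is constant on that germ.
\item At a general point, $R$ is a product of copies of $\C$.
\item If $K\neq0$, then at a general point there is $u\in K$ for which $1+\mu_u$ is not invertible.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), apply Lemma \ref{flat} to the tautological section on the total space of $F$. This space and the orbit of a nonzero vector both have dimension $2n$.

For (2), we claim that at a general point $C(u,u,-)=0$ implies $u\in K$. Otherwise the locus $C(u,u,-)=0$ in the total space of $F$ has a component $Z$ which dominates $B$ and is not contained in $K$. Its fibers are cones invariant under translation by $K$, so $\dim Z\geq n+\rk K+1$. Flat trivialization locally gives a map $Z\to V_\C$. The Liouville form $\langle dv,v\rangle$ pulls back to $C(-,u,u)=0$, so this map has isotropic image and rank at most $n$. Its general fibers therefore project to submanifolds of $B$ of dimension greater than $\rk K$, along which $F$ has a nonzero flat section. This contradicts (1) and proves the claim. Now if $e\in R$ has $e^2=0$, then $C(ex,ex,-)=0$ for all $x$, so $e=0$. Hence $R$ is reduced.

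If all the $\mu_u$ vanished identically, $K$ would be a flat subbundle of $\cV$ by \eqref{compare}, which is impossible. So at a general point some $\mu_u$ is nonzero. It has a nonzero eigenvalue by (2), and rescaling $u$ gives (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose a connected finite \'etale cover $B'\to B^\circ$ on which the algebraic monodromy group is connected and the period map lifts to $\phi:B'\to S$, where $S$ is a fine moduli space of polarized abelian varieties. Let $C_i$ be the cubic on $F_i$, and let $K_i$ be its kernel. After shrinking $B^\circ$ we may assume $K_i$ has constant rank $k_i$. By the local product structure, $K=\bigoplus K_i$ and $\Var(A_i)=n_i-k_i$. This gives the formula for $\Var(f)$. A primitive of $\alpha_i$ which lies in $F_i$ is killed by the Higgs field, so a conical factor has $k_i\geq1$. We must show conversely that if $i\geq 1$ and $k_i\geq1$, then $k_i=1$ and $A_i$ is conical.

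Let $\bar B$ be the normalization of $B\times S$ in $B'$. It comes with a finite map
\[(\psi,\phi):\bar B\to B\times S,\]
and $B'=\psi^{-1}(B^\circ)$. The variation $V$ extends to $\bar B$ since it is pulled back from $S$, and its decomposition extends since $\bar B$ is normal. We regard $C_i$ as a rational section of $S^3F_i^\vee$ on $\bar B$.

\begin{lemma}\label{action}
Near every point of $\bar B$ the form $\alpha$ has a holomorphic primitive, and this primitive is locally constant on the fibers of $\psi$.
\end{lemma}
\begin{proof}
Let $\tilde f:\tilde X\to B$ be the map from a projective resolution of $X$. We first recall Matsushita's argument \cite{Matsushita} that $\sigma$ vanishes on every subvariety of a fiber of $\tilde f$. As $X$ has rational singularities and trivial canonical bundle, $R^2\tilde f_*\cO_{\tilde X}\cong R^2\tilde f_*\omega_{\tilde X}$, which is torsion-free \cite{Kollar}. The class of $\bar\sigma$ is a holomorphic section of this sheaf vanishing over $B^\circ$, so it is zero. On a smooth projective variety mapping into a fiber, $\bar\sigma$ thus has zero class in $H^2(\cO)$, and so $\sigma$ pulls back to zero.

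Take a projective generically finite surjection $\tau:B''\to\bar B$ from a smooth variety over which $f$ has a rational section, and let $Y\to B''$ be the abelian scheme pulled back from $S$. There is a rational map $Y\dashrightarrow\tilde X$ over $B$, which becomes a morphism on a smooth projective modification $Y'$ of $Y$. Thus $\sigma$ pulls back to a regular form on $Y'$, hence on $Y$, and $\tau^*\alpha$ is regular on $B''$. Suppose a subvariety $\Gamma\subset B''$ maps to a point of $B$. Then $Y_\Gamma$ is dominated by a subvariety of $Y'$ mapping into a fiber of $\tilde f$. So $\sigma$ vanishes on $Y_\Gamma$, and $\tau^*\alpha$ vanishes on $\Gamma$.

In particular $\tau^*\alpha$ has no periods on the fibers of $\tau$, so it has a primitive on a neighborhood of each of them. Averaging over the sheets of $\tau$ gives a holomorphic primitive on $\bar B$. It is locally constant on the fibers of $\psi$ by the previous paragraph.
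\end{proof}

For a local holomorphic function $H$ on $B$, define a section $v_H$ of $F^\vee$ over $B^\circ$ by
\[dH=v_H\circ\alpha.\]
Thus $v_H$ is the restriction to the smooth fibers of the Hamiltonian vector field $\xi_H$ of $f^*H$. As $X$ is normal, $\xi_H$ is a derivation of $\cO_X$ even along the singular locus. The second part of the next lemma is related to the $\delta$-regularity of Lagrangian fibrations, for which see \cite{dCKS}.

\begin{lemma}\label{hamiltonian}
Let $\bar b\in\bar B$, and let $H$ be holomorphic near $b=\psi(\bar b)$.
\begin{enumerate}
\item The norm $\|dH\|=\|v_H\|$ is bounded near $b$. In particular, $v_H$ is holomorphic at $\bar b$.
\item Let $i\geq1$. If $\bar b$ is Hodge-generic and $v_H(\bar b)$ is nonzero on $F_i$, then $C_i$ is holomorphic at $\bar b$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $U$ be a small connected neighborhood of $b$. Embed $X_U$ in $U\times\mathbb P^m$ by a power of $L$, and let $\omega$ be the Fubini--Study form. After shrinking $U$, the $\mathbb P^m$-component of $\xi_H$ is bounded. For a holomorphic one-form $\eta$ on a smooth fiber $X_t$, the function $\eta(\xi_H)$ is constant, so
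\begin{equation}\label{estimate}
|v_H(\eta)|^2\int_{X_t}\omega^n\leq\sup_{X_t}|\xi_H|_\omega^2\int_{X_t}|\eta|_\omega^2\,\omega^n.
\end{equation}
The last integral is a fixed multiple of the squared Hodge norm of $\eta$. This proves (1).

For (2), choose a map from a smooth pointed curve $(\Delta,0)$ to $(\bar B,\bar b)$ which sends $\Delta\setminus0$ into $B'$, and over which $f$ has a section. Let $Y\to\Delta$ be the abelian scheme pulled back from $S$. Resolve $Y\dashrightarrow X$ by a smooth modification $Y'\to Y$ centered over $0$, such that the strict transform $A$ of $Y_0$ is smooth. Such a modification changes neither $H^1(\Q)$ nor $H^1(\cO)$. Since $A$ maps to the reduced fiber $X_b$, we obtain a Hodge substructure
\[E=\operatorname{im}\big(H^1(X_b,\Q)\to H^1(A,\Q)=V_{\bar b}\big).\]
Let $g_{jl}$ be transition functions for $L$, and let $\kappa\in H^1(X_U,\cO)$ be the class of $\xi_H(g_{jl})/g_{jl}$. Its pullback to $Y'$ defines a section of $\cV/F$ near $0\in\Delta$. Away from $0$ this section is, up to a fixed constant, the image of $v_H$ under the polarization $F^\vee\cong\cV/F$. By continuity the same holds at $0$, where its value is $\kappa|_A$. The map $H^1(X_b,\cO)\to H^1(A,\cO)$ factors through $\gr_F^0H^1(X_b,\C)$ \cite{DuBois}, so $\kappa|_A\in\gr_F^0E_\C$. Our hypothesis therefore implies that $E$ projects nontrivially to $V_i$. As $\bar b$ is Hodge-generic, $E$ is stable under the monodromy group, and Lemma \ref{monodromy} gives $V_{i,\bar b}\subset E$.

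After shrinking $U$, some subspace of $H^1(X_U,\Q)$ thus maps isomorphically onto $V_{i,\bar b}$. It defines a \emph{constant} local subsystem of $V$ on $U\cap B^\circ$, whose pullback agrees with $V_i$ near $\bar b$. Since $B$ is normal, $U\cap B^\circ$ is connected, so this is a subvariation by analytic continuation. Its period map takes values in a bounded domain and hence extends holomorphically to $U$. Applying (1) to the coordinates of this map, we see that its derivative composed with $\alpha^{-1}$ is holomorphic at $\bar b$. This composite is $C_i$.
\end{proof}

Completeness enters only through the following:

\begin{lemma}\label{pole}
If $i\geq1$ and $k_i\geq1$, then $C_i$ has a pole along a divisor of $\bar B$ containing a Hodge-generic point.
\end{lemma}
\begin{proof}
Restricting $V_i$ and $\alpha_i$ to a general $n_i$-dimensional subvariety transverse to $\ker\alpha_i$ gives a Lagrangian triple. It has the same local Lagrangian and the same connected monodromy group as $V_i$. By Lemmas \ref{monodromy} and \ref{center}, at a very general $b_0\in B'$ there are therefore $u\in K_i$ and $0\neq x\in F_i/K_i$ with $(1+\mu_u)x=0$.

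Let $M^\circ\subset B'$ be the connected component through $b_0$ of the fiber of $\phi$. Let $M$ be the normalization of its closure in $\bar B$, which is finite over $B$, and let $\tilde M$ be the universal cover of $M$. The variation is constant on $M$. By Lemma \ref{action}, integrating $\alpha$ from a lift of $b_0$ gives a holomorphic map $a:\tilde M\to K_{b_0}$, which is a local isometry on the preimage $\tilde M^\circ$ of $M^\circ$. The set $a(\tilde M\setminus\tilde M^\circ)$ is a countable union of submanifolds of real codimension at least two. Thus for a generic $w\in K_{b_0}$, the broken line $\gamma:[0,1]\to K_{b_0}$ from $0$ to $w$ to $u$ avoids this set, except perhaps at its endpoints.

Lift $\gamma$ to $\tilde M^\circ$ on a maximal interval $[0,t_0)$. The lift has finite length, so by completeness its image in $B$ has an accumulation point as $t\to t_0$. By Lemma \ref{hamiltonian}(1), applied to the coordinates of a local embedding of $B$, the image converges to that point. Since $M$ is finite over $B$, the lift converges in $M$, and hence in $\tilde M$. If $t_0<1$, the limit lies in $\tilde M^\circ$ by the choice of $\gamma$, and the lift can be continued. So $t_0=1$.

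Let $\bar b\in\bar B$ be the image of the limit. It is Hodge-generic because $\phi(\bar b)=\phi(b_0)$. The identity \eqref{focal}, with $q$ corresponding to $b_0$, holds along the lift by analytic continuation. If $C_i$ were holomorphic at $\bar b$, it would give $C_{b_0}(x,-,-)=0$ in the limit, contrary to $x\neq0$. As $\bar B$ is normal, $\bar b$ lies on a polar divisor of $C_i$.
\end{proof}

Now let $D$ be a prime divisor as in Lemma \ref{pole}, and let $I\ni i$ be the set of $j$ for which $C_j$ has a pole along $D$. We work at a very general point $\bar b\in D$. This point is Hodge-generic, $\bar B$ and $D$ are smooth there, $\psi|_D$ has locally constant rank, and $(\psi,\phi)|_D$ is an immersion. Let $\Gamma$ be the germ at $\bar b$ of the fiber of $\psi|_D$, and let $\phi_j$ be the local period map of $V_j$.

By Lemma \ref{hamiltonian}(2), at $\bar b$ we have $d(\psi^*H)=\sum_{j\notin I}v_H\circ\alpha_j$ for every $H$. So $T_{\bar b}\Gamma$ contains $T_{\bar b}D\cap\bigcap_{j\notin I}\ker\alpha_j$, which has dimension at least $\sum_{j\in I}n_j-1$. On the other hand, $\alpha$ vanishes on $\Gamma$ by Lemma \ref{action}. For $j\notin I$ the cubic $C_j$ is holomorphic, so $d\phi_j=C_j(\alpha_j(-),-,-)$ also vanishes on $\Gamma$. Since $\phi|_\Gamma$ is an immersion, we get
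\[\sum_{j\in I}n_j-1\ \leq\ \dim\Gamma\ \leq\ \sum_{j\in I}\rk(d\phi_j|_{T_{\bar b}\Gamma})\ \leq\ \sum_{j\in I}(n_j-k_j).\]
As $k_i\geq1$, all of these are equalities. Hence $k_i=1$, and $\phi_i|_\Gamma$ has the same rank $n_i-1$ as $\phi_i$. In particular $\Gamma$ meets every nearby fiber of $\phi_i$. Choose the primitive $a_i$ of $\alpha_i$ which vanishes on $\Gamma$. Along a fiber of $\phi_i$ the space $F_i$ is constant and $da_i$ takes values in it, so $a_i$ does too. Thus $A_i$ is conical.

Finally, suppose $X$ is compact and $A_i$ is conical for some $i\geq1$. The primitive $a_i\in F_i$ is unique, since $F_i$ has no nonzero flat local section, so it is single-valued on $B'$. By Lemma \ref{action} it induces a holomorphic map from the compact variety $M$ above to a vector space. This map has rank $k_i\geq1$, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{torelli}]
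By Lemma \ref{monodromy} we have $G=\Sp(V)$. We freely replace $B^\circ$ by varieties \'etale over it. By Lemma \ref{center}(2), the idempotents of $R$ then split $T/K$ into algebraic subbundles, and $C$ is a direct sum of cubics each with center $\C$. As $f$ is not diagonal, one of these subbundles has rank at least two. Let $Q\subset T$ be its preimage, and let $P$ be the preimage of the sum of the others. Then
\[P+Q=T,\qquad P\cap Q=K,\qquad C(P,Q,-)=0.\]
By \eqref{codazzi} with $P$ and $Q$ interchanged, $C([x,y],P,P)=0$ for sections $x,y$ of $Q$. Thus $Q$ is integrable, and $\phi$ is nonconstant on its leaves.

By \eqref{codazzi} again, for $p\in P$ the form $C(\partial_xp,y,z)$ is symmetric in $x,y,z\in Q$. So $x\mapsto\partial_xp$ induces an element of the center of the cubic on $Q/K\cong T/P$, that is, a scalar. We may therefore write
\[\partial_xp=\lambda(p)x+\partial'_xp\qquad(x\in Q)\]
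with $\partial_x'p\in P$, where $\lambda:P\to\cO$ is linear, and algebraic by \eqref{compare}. Since $\partial$ is flat and torsion-free, expanding $\partial_x\partial_yp-\partial_y\partial_xp-\partial_{[x,y]}p=0$ gives
\[\big(x(\lambda(p))-\lambda(\partial'_xp)\big)\,y\equiv\big(y(\lambda(p))-\lambda(\partial'_yp)\big)\,x\mod P\]
for $x,y\in Q$. As $Q/K$ has rank at least two, this forces $x(\lambda(p))=\lambda(\partial'_xp)$. Hence $\ker\lambda$ is preserved by $\partial$ along $Q$, and by \eqref{compare} it is a subbundle of $F$ which is flat along the leaves of $Q$. By Lemma \ref{center}(1) it is zero, so $\rk P\leq1$.

If $P=0$, then $K=0$ and $R=\C$. Suppose $\rk P=1$, and let $p$ be the section with $\lambda(p)=1$. Then $\partial'p=0$, so the algebraic one-form
\[\beta=\alpha-\nabla\alpha(p)\]
vanishes on $Q$. If $P=K$, then $Q=T$, so $\alpha(p)$ is a primitive of $\alpha$ and $f$ is conical of variation $n-1$. Otherwise $K=0$ and $Q$ has corank one. In that case $\beta\neq0$, since $\beta=0$ would imply $p\in K$. The local primitive $a-\alpha(p)$ of $\beta$ factors through the one-dimensional leaf space of $Q$. The image of $\beta$ is therefore generically an algebraic line subbundle of $\cV$ which is flat along the leaves. In its total space, the tautological section is flat along submanifolds of codimension $2<2n$ lying over the leaves. This contradicts Lemma \ref{flat} and proves (1).

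For (2), note that the hypotheses and the variation depend only on the period image, so they are shared by $f^\sharp$. Choose level structures so that both period maps dominate the same subvariety $Z$ of a fine moduli space. If $\Var(f)=n$, pass to a dominant component of the fiber product over $Z$, and write $\alpha^\sharp=\alpha\circ e$. Reducing $\nabla\alpha^\sharp=0$ modulo $F$ shows that $e\in R$, so $e$ is multiplication by a function $c$. Then $dc\wedge\alpha=0$, and $c$ is constant as $n\geq2$.

If $\Var(f)=n-1$, the common kernel of the Higgs field is a line bundle on an open subset of $Z$. The section $\alpha(p)$ maps the base to the total space of this line bundle, and $\alpha$ is the pullback of the covariant derivative of the tautological section. The map is \'etale because $\alpha$ is injective. The same holds for $f^\sharp$, so $\alpha=\alpha^\sharp$ on the fiber product over this total space.
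\end{proof}

\begin{eg}\label{example}
Both parts of Theorem \ref{torelli} fail for diagonal systems. Let $n\geq3$ and $1\leq r\leq n$, fix general points $e_1,\dots,e_{2n+1-r}\in\C$, and consider the genus $n$ curves
\[y^2=g(x)\prod_j(x-e_j),\qquad g(x)=\prod_{i=1}^r(x-t_i).\]
Their Jacobians have variation $r$ by the Torelli theorem. They are generically simple, since moving $t_1$ alone already gives Zariski dense monodromy \cite[Theorem 10.1.16]{KS}. If $r<n$, let $B$ be the space of pairs $(t,p)$ where the curve is smooth and $p$ is a polynomial of degree less than $n-r$ with all $p(t_i)\neq0$. If $r=n$, take $p=1$. In either case $\dim B=n$. Put $\eta=pg\,dx/y$. Its derivatives along $B$ are
\[\partial_{t_i}\eta=-\frac{pg}{2(x-t_i)}\frac{dx}{y}\quad(1\leq i\leq r),\qquad x^lg\,\frac{dx}{y}\quad(0\leq l<n-r),\]
and evaluating the numerators at the $t_i$ shows that these are a basis of the holomorphic differentials. The two-form $d(pg/y)\wedge dx$ is regular on the total space of the curves. Summing it over the $n$th symmetric power gives a closed two-form on the relative Jacobian with $\alpha=\nabla\eta$, which is therefore symplectic. We obtain an integrable system of variation $r$. For $r\leq n-2$ it has no completion, by Theorem \ref{main}; the focal points are those with $p(t_i)=0$.

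For $r=n$ these are the spectral curves of the Neumann system. Moving $e_1$ to infinity gives a second system on the same curves, with $\eta^\sharp=c\,\eta/(x-e_1)$ for $c=g(e_1)^{-1/2}$. One computes $\partial_{t_i}\eta^\sharp=\frac{c}{t_i-e_1}\partial_{t_i}\eta$, so $\alpha^\sharp$ and $\alpha$ are not proportional. We do not know whether every diagonal system with $n\geq3$ and simple very general fiber arises from moving branch points.
\end{eg}

We close with some applications of Theorem \ref{main}, starting with the criteria for completeness announced above.

\begin{prop}\label{criteria}
An integrable system $f:X\to B$ is complete in each of the following cases.
\begin{enumerate}
\item $X$ is compact.
\item $X$ is smooth, and $\sigma$ is parallel for a complete K\"ahler metric $\omega$ whose class on the smooth fibers is $c_1(L)$.
\item There is a $\Gm$-equivariant projective morphism $\mathcal X\to\mathcal B$ from a Poisson variety to an affine variety, where $\cO(\mathcal B)$ is generated in positive degrees and the bracket has degree $-w<0$. The polarized system $f$ is its restriction to a closed subvariety $B\subset\mathcal B$, and $X\subset\mathcal X$ is a Poisson subvariety with the bracket given by $\sigma$.
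\end{enumerate}
\end{prop}
\begin{proof}
The first case is trivial. In the second, let $\tilde x$ be the lift of $x\in T_bB^\circ$ orthogonal to the fiber. As $\sigma$ is parallel and the fiber is Lagrangian, $|\tilde x|$ is pointwise bounded by a fixed multiple of $|\alpha(x)|$. Hence $\int_{X_b}|\tilde x|^2\omega^n\leq c\|x\|^2$. Horizontal transport preserves the volume form of the fibers, so the horizontal lifts of a path of finite length have finite length on average. One of them is therefore relatively compact in $X$.

In the third case, let $H_j$ be homogeneous generators of $\cO(\mathcal B)$ of degrees $d_j>0$, and put $\rho=\max_j|H_j|^{1/d_j}$. The vector field $\xi_{H_j}$ has degree $d_j-w$ and is bounded over the compact set $\rho=1$. Translating a smooth fiber of $f$ over this set and applying \eqref{estimate}, we get $\|dH_j\|\leq c\rho^{d_j-w}$. Thus the proper function $\rho^w$ is Lipschitz along paths in $B^\circ$.
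\end{proof}

\begin{cor}\label{cones}
Let $f:X\to B$ be a $\Gm$-equivariant integrable system, where $B$ is affine with coordinate ring generated in positive degrees and $\sigma$ has positive degree. Then
\[\Var(f)=n-n_0-s,\]
and $n_i\geq2$ for every $i\geq1$. If $f$ is not isotrivial and its very general fiber is simple, the period map is generically finite modulo $\Gm$.
\end{cor}
\begin{proof}
Let $\epsilon$ be the vector field generating the action on $B$, and let $w$ be the degree of $\sigma$. Cartan's formula gives $\nabla\alpha(\epsilon)=w\alpha$, so every factor is conical. Now apply Proposition \ref{criteria} and Theorem \ref{main}, and note that $\Var(A_i)>0$ for $i\geq1$.
\end{proof}

Corollary \ref{cones} applies to Hitchin systems and to scale-invariant Seiberg--Witten geometries, provided the total space has symplectic singularities. In this setting it contains the result of \cite{AMTW} that a system isogenous to a product of elliptic families is isotrivial. Together with Lemma \ref{monodromy}, it also shows that for $n=2$ the monodromy is either finite or Zariski dense in $\Sp_4$.

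The class of $\alpha$ in $H^1(B^\circ,V_\C)$ is the Leray component of $[\sigma]$, which in Seiberg--Witten theory records the masses. For a conical system with simple fibers which is not isotrivial, we saw that $\alpha$ has a single-valued primitive. Hence:

\begin{cor}
A complete non-isotrivial integrable system with simple very general fiber and $[\alpha]\neq0$ has maximal variation.\qed
\end{cor}

Finally, we extend the density of torsion points, due in the compact case to Voisin \cite{Voisin} and Bakker \cite{Bakker}.

\begin{cor}
Let $f$ be a complete integrable system with no constant or conical factor, and let $\nu$ be a section of its Albanese fibration over $B^\circ$. Then the points at which $\nu$ is torsion are analytically dense in $B$.
\end{cor}
\begin{proof}
After a finite base-change and replacing $\nu$ by a multiple, the multiples of $\nu$ are Zariski dense in an abelian subscheme $A$. By \cite[Theorem 1.1]{Gao}, the Betti map of $\nu$ in $A$ is generically submersive, unless $A$ has a quotient of some relative dimension $m$ for which the image of $\nu$ in the corresponding universal abelian variety has dimension less than $m$. Every quotient of $A$ is isogenous to a product of some of the $A_i$. By Theorem \ref{main} and the local product structure, its period image already has dimension $m$. So the Betti map is generically submersive, and the preimage of the rational points is dense.
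\end{proof}

\end{document}
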